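\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\C{\mathbb C}\def\PP{\mathbb P}
\def\L{\Lambda}\def\G{\Gamma}
\def\T{\mathcal T}\def\W{\mathcal W}\def\B{\mathcal B}
\def\A{\mathcal A}\def\HH{\mathcal H}\def\mc{\mathcal}
\def\ol{\overline}\def\ts{\partial}\def\wdw{\wedge\dots\wedge}
\DeclareMathOperator{\Tot}{Tot}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\BB}{Bar}\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{The exact range of surjectivity of the Totaro map}
\author{Claude}
\date{Autonomous unpublished manuscript}

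\begin{abstract}
Bolbachan constructed a complex $\L(K,m)$ of not necessarily admissible cycles and identified its cohomology in degrees $m-1$ and $m$ with that of the polylogarithmic complex. We find all degrees $j$ in which polylogarithms generate $H^j(\L(K,m))$ for every field of characteristic zero: they are $j\ge m-2$ and $j\le0$. In each of the remaining degrees, in every weight, the cokernel can have infinite dimension. The answer for the map from Bloch's higher Chow groups is the same. Over a number field both maps are quasi-isomorphisms exactly when $m\le3$.
\end{abstract}
\maketitle

\section{Introduction}
All abelian groups are tensored with $\Q$, and all fields have characteristic zero.

In \cite{B1} V.~Bolbachan introduced a variant $\L(K,m)$ of Bloch's cycle complex. A generator of degree $j$ is a variety $Y$ of dimension $m-j$ with an element of $\L^{2m-j}K(Y)^\times$. No condition of proper intersection is imposed. There are morphisms
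$$\T\colon\G(K,m)\to\L(K,m),\qquad \W\colon z^m(K,2m-*)\to\L(K,m)$$
from Goncharov's polylogarithmic complex and from Bloch's complex. The first one is called the \emph{Totaro map}.

In \cite{B1} the map $\T$ was defined in degrees $\ge m-1$, and the main theorem there says that it is bijective on $H^{m-1}$ and $H^m$. The same paper conjectures that $\W$ is a quasi-isomorphism; in degrees $m-1$ and $m$ this was proved in \cite{B2}. In \cite{B3} Bolbachan established the Beilinson--Soul\'e vanishing for $\L$ and showed that Goncharov's functional equations hold in this complex, which gives $\T$ in all degrees. Kupers, Rudenko and Sierra \cite{KRS} described the indecomposable part of $K_5^{(3)}(K)$ by trilogarithms.

\subsection{The statement of the main results}

\begin{theorem}\label{th:main}
Let $m\ge2$ and $j\in\mathbb Z$.
\begin{enumerate}
\item If $j\ge m-2$ or $j\le0$, then $H^j(\T)$ and $H^j(\W)$ are surjective for every field $K$.
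\item If $1\le j\le m-3$, then for any number field $K_0$ the maps $H^j(\T)$ and $H^j(\W)$ over $K=K_0(t_1,\dots,t_{j-1})$ have infinite-dimensional cokernels.
\end{enumerate}
\end{theorem}

The new assertions are the case $j=m-2$ of (1), and (2).

\begin{corollary}\label{cor:main}
Let $K$ be a number field. Each of the maps $\T,\W$ is a quasi-isomorphism in weights $2$ and $3$, and in no weight $m\ge4$.
\end{corollary}

We do not prove that $H^{m-2}(\T)$ is injective for a general field.

The classes in (2) come from Gale duality of hyperplane arrangements. For $x\in K_3(\ol\Q)$ and $y\in K_{2w-5}(\ol\Q)$ we find a combination of arrangements whose differential is the product $x\cdot y$. Duality interchanges the two factors, so a suitable sum of this combination and its dual is closed. We attach a framed motive to every element of $\L(\C,w)_1$. The motive attached to our cocycle has cobracket proportional to $x\wedge y$, and this is impossible for classical polylogarithms.

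\subsection{Preliminary definitions}
We use function fields in place of varieties. The group $\L(K,m)_{m-p}$ is generated by symbols $[F,a]=[F,a]_K$, where $F/K$ is finitely generated of transcendence degree $p$ and $a\in\L^{m+p}F^\times$. The symbol is linear in $a$, and $[F',a]=[F':F]\,[F,a]$ for a finite extension $F'/F$.

For a discrete valuation $v$ with residue field $\kappa(v)$, the tame symbol is determined by $\ts_v(f\wedge u_2\wdw u_n)=v(f)\,\ol u_2\wdw\ol u_n$, where the $u_i$ are units. The differential is
\begin{equation}\label{eq:d}
d[F,a]=\sum_v[\kappa(v),\ts_va],
\end{equation}
with $v$ running over all divisorial valuations of $F/K$. By \cite[Section 2]{B1}, if the entries of $a$ are units outside a simple normal crossing divisor on a smooth proper model, then only the components of this divisor contribute. The restriction of a divisorial valuation to an intermediate field is trivial or divisorial.

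For $L/K$ finitely generated put $\int_L[F,a]_L=[F,a]_K$. If $L/K$ is finite, this is the norm map. The complex $\L$ satisfies Galois descent \cite[Section 3]{B1}. Over an algebraically closed field, products of varieties give a multiplication on $\L$.

Put $\L_{(p)}(K,m)=\L(K,m)_{m-p}$, and similarly for $\G$. Thus $\G_{(0)}(F,m)=\L^mF^\times$ and $\G_{(p)}(F,m)=\B_{p+1}(F)\otimes\L^{m-p-1}F^\times$ for $p>0$. The differential is
$$\delta(\{f\}_2\otimes b)=f\wedge(1-f)\wedge b,\qquad \delta(\{f\}_n\otimes b)=\{f\}_{n-1}\otimes f\wedge b\quad(n>2).$$
The group $\B_n(F)$ is the quotient of $\Q[\PP^1(F)]$ by $\{0\}$, $\{\infty\}$ and the differences $\alpha(1)-\alpha(0)$, where $\alpha\in\Q[\PP^1(F(t))]$ and $\delta\alpha=0$. For $n=2$ this is the group defined by the five-term relation. The residues $\ts_v(\{f\}_n\otimes b)=-\{\ol f\}_n\otimes\ts_vb$ anticommute with $\delta$. For these facts see \cite{G2}.

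\begin{theorem}[Rudenko \cite{R}]\label{th:R}
For $n\ge3$ the sequence
$$0\to H^{n-1}\G(K,n)\to H^{n-1}\G(K(t),n)\to\bigoplus_{P\in\mathbb A^1_K}H^{n-2}\G(\kappa(P),n-1)\to0$$
is exact. The groups $H^{n-1}\G(-,n)$ form a cycle module; in particular they satisfy Galois descent.
\end{theorem}

The same statements for Milnor $K$-theory $K_n^M=H^n\G(-,n)$ are classical \cite{BT}.

\subsection{The outline of the paper}
Section \ref{s:T} recalls the Totaro map. Sections \ref{s:closed} and \ref{s:norm} prove the first part of Theorem \ref{th:main}. The framed motive is constructed in Section \ref{s:mu}, and Gale duality is studied in Section \ref{s:Gale}. Section \ref{s:exotic} proves the second part of the theorem and the corollary.

\section{The Totaro map in all degrees}\label{s:T}
The vanishing theorem and the existence of $\T$ are due to Bolbachan \cite{B3}. We prove them in the form needed later.

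\begin{lemma}\label{l:av}
Let $F/E(t)$ be a finite Galois extension and $a\in\L^nF^\times$, $n\ge2$. The average of $a$ over the Galois group lies in $\delta\G_{(1)}(F\ol E,n)+\L^{n-1}\ol E^\times\wedge\ol E(t)^\times$.
\end{lemma}
\begin{proof}
By descent for $K_n^M$, the average comes from $E(t)$ modulo the image of $\delta$. Over $\ol E$ its entries split into linear factors. The elements $\delta\{(t-\alpha)/(\beta-\alpha)\}_2$ reduce the number of non-constant factors to at most one.
\end{proof}

\begin{proposition}\label{p:van}
Let $K\subset E\subset F$, where $F/E$ has transcendence degree $q>0$. If $a\in\L^nF^\times$ with $n\le2q$, and $b\in\L^*E^\times$, then $[F,a\wedge b]=0$. In particular $\L(K,m)_j=0$ for $j\le0<m$. For $p>0$ the group $\L_{(p)}$ is generated by the elements $[F,\delta z]$.
\end{proposition}
\begin{proof}
It suffices to show that $[F,a]_E=0$. If $n\le1$, we may enlarge $E$ so that $F$ is finite over $E(t)$ and $a$ is either constant or equal to $t$. Then use the substitution $t\mapsto t^2$, respectively $t\mapsto1/t$.

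By this case and Lemma \ref{l:av}, for any $n\ge2$ the symbol $[F,a]_E$ is a combination of symbols $[F',f\wedge(1-f)\wedge a']_E$. This gives the last assertion. Let $n\le2q$. If $F'$ is transcendental over $E(f)$, such a symbol vanishes by induction on $n$. Otherwise $n=2$, and it vanishes by the substitution $f\mapsto1-f$.
\end{proof}

For $n=p+1\ge2$ and $f\in K^\times$ put
$$\lambda_n(f)=(-1)^n\Bigl[K(t_1,\dots,t_p),\ \omega\wedge\Bigl(1-\frac f{t_1\cdots t_p}\Bigr)\Bigr],\qquad\omega=\bigwedge_{i=1}^p\bigl(t_i\wedge(1-t_i)\bigr).$$
These are the polylogarithmic cycles of \cite{BK}. Put $\lambda_n(0)=\lambda_n(\infty)=0$. Define $\T(\{f\}_n\otimes b)=\lambda_n(f)\wedge b$, and $\T(b)=[K,b]$ for $b\in\L^mK^\times$.

\begin{proposition}\label{p:Stokes}
The map $\T$ is a well-defined morphism of complexes. For $L/K$ finitely generated and $z\in\G(L,m)$ we have
\begin{equation}\label{eq:Stokes}
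d\int_L\T z=\int_L\T\delta z+\sum_v\int_{\kappa(v)}\T\ts_vz,
\end{equation}
where $v$ runs over the divisorial valuations of $L/K$.
\end{proposition}
\begin{proof}
We first check \eqref{eq:Stokes} for a formal symbol $z=\{f\}_n\otimes b$. Put $h=1-f/(t_1\cdots t_p)$, and let $v'$ be a divisorial valuation of $L(t_1,\dots,t_p)/K$. If some $t_i$ or $1-t_i$ is not a unit, then $\omega$ has a factor congruent to $1$, and the residue is zero. So we assume that they are all units.

Let $v'$ be trivial on $L$. The residue is $v'(h)\,\ol\omega\wedge b$. By Proposition \ref{p:van} it contributes only if $\kappa(v')$ is finite over $L(\ol t_1,\dots,\ol t_p)$. Then $v'$ is the divisor $t_1\cdots t_p=f$, and we get $\int_L\T\delta z$.

Let $v'$ lie over $v$. The residue is a sum of terms with at most one factor outside $\kappa(v)(\ol t_1,\dots,\ol t_p)$. Hence only the Gauss valuation contributes. For $v(f)\ge0$ it gives $-\lambda_n(\ol f)\wedge\ts_vb$. For $v(f)<0$ it gives $\omega$ times constants, which is zero by Proposition \ref{p:van}. This proves \eqref{eq:Stokes}, and the case $L=K$ gives $d\T=\T\delta$.

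Now let $\alpha\in\Q[\PP^1(K(t))]$ be closed in weight $n$, and take $z=\alpha\otimes\frac t{t-1}$. The element $\int\T z$ has degree $0$, so it vanishes. By induction on $n$ we have $\T\delta z=0$. Thus \eqref{eq:Stokes} says that $\lambda_n(\alpha(0))=\lambda_n(\alpha(1))$.
\end{proof}

\section{Degree $m-2$ over an algebraically closed field}\label{s:closed}
In this section $k$ is algebraically closed and $m\ge3$. Let $\mc C$ be the quotient of $\L_{(2)}(k,m)\oplus\G_{(1)}(k,m)$ by the elements $(dy,0)$ and $(\T\xi,-\delta\xi)$.

\begin{theorem}\label{th:closed}
The map $D\colon\mc C\to\L_{(1)}(k,m)$, $D(x,\eta)=dx+\T\eta$, is injective. Consequently $H^{m-2}(\T)$ is surjective over $k$.
\end{theorem}

The second assertion follows from the first: if $dx=0$, then $(x,0)=(dy+\T\xi,-\delta\xi)$ for some $y$ and $\xi$. We will construct a left inverse to $D$.

\subsection{Curves}
Let $F$ be the function field of a curve over $k$, and let $\Tot$ be the sum of all residues on $F$. For $z\in\G_{(1)}(F,m+1)$ put
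$$\pi_F(z)=\Bigl(\int_F\T z,\,-\Tot z\Bigr)\in\mc C.$$
Passing to a finite extension multiplies this element by the degree. By \eqref{eq:Stokes}, $\pi_F$ vanishes on coboundaries.

For $p=0,1$ we call the elements of $\G_{(p)}(k,m)\wedge F^\times\subset\G_{(p)}(F,m+1)$ \emph{simple}. The map $\pi_F$ vanishes on simple elements, by Proposition \ref{p:van} and because principal divisors have degree zero.

\begin{lemma}\label{l:simple}
If $\delta z$ is simple, then $\pi_F(z)=0$.
\end{lemma}
\begin{proof}
We may assume that $F/k(t)$ is Galois and replace $z$ by its average. Then $\delta z=c+\sum_\alpha c_\alpha\wedge(t-\alpha)$ with constant $c$ and $c_\alpha$. The residue at a point over $\alpha$ shows that $c_\alpha$ is a coboundary over $k$. After subtracting simple elements we get $\delta z=c$. If $\varpi$ is a uniformiser at some point, the residue of $z\wedge\varpi$ there shows that $c$ is a coboundary over $k$ as well. So we may assume that $z$ is an invariant cocycle. By Theorem \ref{th:R} it is cohomologous to a cocycle over $k(t)$, and hence to a simple one.
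\end{proof}

Let $a\in\L^{m+1}F^\times$ and $t\in F\setminus k$. Choose a finite extension $F'/F$ which is Galois over $k(t)$. By Lemma \ref{l:av} the average of $a$ is the sum of some $\delta z$ and a simple element. Put
$$s_t(a)=\pi_{F'}(z)/[F':F].$$
By Lemma \ref{l:simple} this is a well-defined linear map. It vanishes on simple elements and satisfies $s_t(\delta z)=\pi_F(z)$. It is invariant under isomorphisms of pairs $(F,t)$, and is multiplied by the degree when $F$ is enlarged.

\subsection{Surfaces}
\begin{lemma}\label{l:surf}
Let $L/k$ have transcendence degree $2$, and let $z\in\G_{(p)}(L,m+2)$ with $p\le1$. Then $\ts_vz$ is simple for almost all divisorial $v$. For $p=1$ we have
$$\sum_v\pi_{\kappa(v)}(\ts_vz)=-([L,\delta z],0).$$
\end{lemma}
\begin{proof}
Let $z=b$ or $z=\{f\}_2\otimes b$. Choose a smooth projective model on which $f$ is a morphism and the entries of $b$ are units outside a simple normal crossing divisor. Near a closed point, $b$ is a sum of products of units with at most two local parameters. So $\ts_vz$ is simple whenever $v$ is centred at a closed point.

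It follows that $\sum_v\Tot\ts_vz$ is a sum over the crossing points of the divisor. At each of them the two branches contribute opposite terms. Hence the second component of our sum is zero. The first component is given by \eqref{eq:Stokes}.
\end{proof}

\begin{lemma}\label{l:pencil}
The element $s_t(a)$ does not depend on $t$.
\end{lemma}
\begin{proof}
Let $t,t'\in F\setminus k$. Put $L=F(u)$, $\tau=t+ut'$ and $L_0=k(u,\tau)$. For each divisorial valuation $\nu$ of $L_0$ choose $t_\nu\in\kappa(\nu)\setminus k$. For the restrictions of the valuations $u=0$ and $u=\infty$ of $L$ choose $t$ and $t'$; these are the residue classes of $\tau$ and $\tau/u$. For a finite extension $M/L_0$ and $b\in\L^{m+2}M^\times$ put
$$\Phi_M(b)=\sum_vs_{t_\nu}(\ts_vb)-([M,b],0),\qquad \nu=v|_{L_0}.$$
By Lemma \ref{l:surf} the sum is finite and $\Phi_M$ factors through $K^M_{m+2}(M)$. The maps $\Phi_M$ are invariant under $L_0$-automorphisms and are multiplied by the degree under extensions. Passing to a Galois closure, we get $\Phi_L=\Phi_{L_0}\circ N_{L/L_0}$. Moreover $\Phi_{L_0}(f\wedge g\wedge c)=0$ for $c\in\L^mk^\times$, since all residues of this element are simple and its symbol vanishes.

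The residues of $N_{L/L_0}(a)$ on the $\tau$-line over $k(u)$ come from $k$-points of the curve with function field $F$. So they occur at $k(u)$-rational points and lie in $K_m^M(k)$. Applying Milnor's exact sequence to $k(u)(\tau)$ and then to $k(u)$, we get $N_{L/L_0}(a)\in L_0^\times\cdot K_m^M(k)$. The projection formula now gives $\Phi_L(u\wedge a)=0$.

On the other hand $[L,u\wedge a]=0$, and $\ts_v(u\wedge a)$ is simple whenever $v$ is non-trivial on $F$. So $\Phi_L(u\wedge a)=s_t(a)-s_{t'}(a)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:closed}]
By Lemma \ref{l:pencil}, $s[F,a]=s_t(a)$ defines a map $\L_{(1)}(k,m)\to\mc C$. Lemma \ref{l:surf} gives $s(d[L,\delta z])=([L,\delta z],0)$, and the elements $[L,\delta z]$ generate $\L_{(2)}$.

For $\eta=\{f\}_2\otimes c$ we have $\T\eta=[k(t),\delta z]$ with $z=\{t\}_2\otimes(1-f/t)\wedge c$. Here $\Tot z=-\eta$, and $\int\T z=0$ by Proposition \ref{p:van}. So $s(\T\eta)=(0,\eta)$. Thus $sD$ is the identity.
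\end{proof}

\section{Degree $m-2$ over an arbitrary field}\label{s:norm}
Let $m\ge3$. By Theorem \ref{th:closed}, a class in $H^{m-2}\L(K,m)$ lies in the image of $\T$ over some finite extension. So it remains to treat norms.

\begin{proposition}\label{p:norm}
For a finite extension $E/K$, the norm maps the image of $H^{m-2}(\T)$ over $E$ into the image of $H^{m-2}(\T)$ over $K$.
\end{proposition}

\subsection{The degree filtration}
We use the filtration of Bass and Tate, as in \cite{R}. Put $F=K(t)$, and well-order the monic irreducible polynomials compatibly with their degrees. For an initial segment $S$, let $R_S\subset F^\times$ be the span of $K^\times$ and $S$. Put
$$B_S=\{\beta\in\B_2(F):\delta\beta\in\L^2R_S\},\qquad A_S=B_S\otimes\L^*R_S.$$
Let $\G^S\subset\G(F,*)$ consist of the elements with zero residue at every finite place outside $S$. An element involves only finitely many polynomials, so in an induction on $S$ the limit steps are trivial.

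Let $S$ be the set of predecessors of $P$, and $S'=S\cup\{P\}$. A bar denotes reduction modulo $P$. An element of $\G(\kappa(P),*)$ has a \emph{standard lift}, in which each entry is replaced by a polynomial of degree less than $\deg P$.

The kernel of $R_S\to\kappa(P)^\times$ is spanned by elements of two kinds: the fractions $fg/h$, where $f,g,h$ have degree less than $\deg P$ and $\ol{fg}=\ol h$; and the fractions $Q/(Q-P)$, where $Q\in S$ has degree $\deg P$. Choose a basis $(u_i)$ among them. Then $(1-u_i)/P\in R_S$, so
$$\delta\{u_i\}_2\equiv u_i\wedge P\pmod{\L^2R_S}.$$
Since $\ts_P\delta=0$ on $\B_2(F)$, we obtain $B_{S'}=B_S\oplus\langle\{u_i\}_2\rangle$.

\begin{lemma}\label{l:three}
If $z\in\G_{(1)}^S$ has weight $3$ and $\delta z\in\L^3R_S$, then $z\in A_S+\delta\B_3(F)$.
\end{lemma}
\begin{proof}
If $S$ is empty, subtract the specialisation of $z$ at $t=0$ and apply Theorem \ref{th:R}. Let $z$ satisfy the hypotheses for $S'$. Subtracting a standard lift tensored with $P$, we arrange that $\ts_Pz=0$. Then $\delta z\equiv\sum u_i\wedge g_i\wedge P$ modulo $\L^3R_S$, with $g_i\in R_S$. The element $z+\sum\{u_i\}_2\otimes g_i$ satisfies the hypotheses for $S$.
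\end{proof}

We also need an identity of Goncharov \cite{G2}. Put $q=y/x$ and $r=(1-x)/(1-y)$. Tensoring the five-term relation $\{x\}_2-\{y\}_2+\{q\}_2-\{qr\}_2+\{r\}_2=0$ with $q\wedge r$ gives
\begin{equation}\label{eq:kappa}
\begin{gathered}
\{x\}_2\otimes\delta\{y\}_2-\{y\}_2\otimes\delta\{x\}_2=\delta\theta(x,y),\\
\begin{aligned}\theta(x,y)={}&(\{1-x\}_3+\{1-y\}_3+\{qr\}_3-\{r\}_3)\otimes q\\&+(\{x\}_3-\{q\}_3)\otimes(1-y)+(\{q\}_3-\{y\}_3)\otimes(1-x).\end{aligned}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:key}
If $z\in A_{S'}$, $\ts_Pz=0$ and $\delta z=0$, then $z\in A_S+\delta\G^S_{(2)}$.
\end{lemma}
\begin{proof}
Put $N=A_S+\delta\G^S_{(2)}$ and $M=\langle\{u_i\}_2\rangle\otimes\L^*R_S$. Both are modules over $\L^*R_S$. We first show that $z\in M+N$. Since $\ts_Pz=0$, modulo $M+A_S$ the element $z$ lies in the $\L^*R_S$-module generated by the following elements.
\begin{enumerate}
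\item $\{u_i\}_2\otimes P$. This is congruent to $-\delta\{1-u_i\}_3$ modulo $M$.
\item $\beta\otimes P$, where $\beta\in B_S$ and $\ol\beta=0$. Here $\delta\beta=\sum u_i\wedge g_i$, and Lemma \ref{l:three} applies to $\beta\otimes P+\sum\{u_i\}_2\otimes g_i$.
\item $\{f\}_2\otimes u_i\wedge P$, where $f$ is a polynomial of degree less than $\deg P$. By \eqref{eq:kappa} this is congruent to $\delta\theta(f,u_i)$ modulo $M+A_S$. We have $\theta(f,u_i)\in\G^S$, because its residue at $P$ is $\{1/\ol f\}_3-\{\ol f\}_3=0$.
\end{enumerate}
So $z\equiv\sum\{u_i\}_2\otimes b_i$ modulo $N$. The coefficient of $P$ in $\delta z$ gives $\sum u_i\wedge b_i=0$. By exactness of the Koszul complex, $\sum\{u_i\}_2\otimes b_i$ lies in the module generated by the elements $\{u_i\}_2\otimes u_l+\{u_l\}_2\otimes u_i$. These belong to $N$ by Lemma \ref{l:three}.
\end{proof}

\begin{proof}[The proof of Proposition \ref{p:norm}]
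Write $E=\kappa(P)$, and let $\xi\in\G_{(2)}(E,m)$ be a cocycle. Consider the initial segments $S\not\ni P$ for which there is $y\in\G_{(2)}(F,m+1)$ with $\ts_Py=\xi$, with no other finite residues outside $S$, and with $\delta y\in A_S$. Such a segment exists: multiply a standard lift of $\pm\xi$ by $P$ and apply Lemma \ref{l:key} to the differential.

Take the least such $S$. If it is non-empty, it has a largest element $Q$. Subtracting a standard lift multiplied by $Q$, we get $\ts_Qy=0$. Then Lemma \ref{l:key} removes $Q$ from $S$, a contradiction.

So $S$ is empty and $\delta y\in\B_2(F)\otimes\L^{m-1}K^\times$. Therefore $\ts_\infty y$ is a cocycle, and $\int_F\T\delta y=0$ by Proposition \ref{p:van}. By \eqref{eq:Stokes}, $\int_E\T\xi$ is cohomologous to $-\T\ts_\infty y$.
\end{proof}

\subsection{Higher Chow groups}
\begin{proof}[The proof of Theorem \ref{th:main}(1)]
In view of \cite{B1,B2} and Proposition \ref{p:van}, only the surjectivity of $H^{m-2}(\W)$ is left. Since $\W$ commutes with norms, we may assume that $K$ is algebraically closed. It suffices to lift $\T\xi$ for a cocycle $\xi\in\G_{(2)}(K,m)$.

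Let $\mc N$ be the algebra of alternating cubical cycles \cite{BK}; the map $\W$ is multiplicative. Let $\mc V$ be the free graded-commutative algebra on the complex $\mc N(1)$. In each weight $\mc V$ is a resolution of the exterior power of $K^\times$, and $\W$ kills its terms below the top degree. Up to signs, the cycles $\rho_n(f)$ of \cite{BK} satisfy $\W\rho_n(f)=\lambda_n(f)$, $d\rho_3(f)=\rho_2(f)\cdot(f)$ and $d\rho_2(f)=(f)\cdot(1-f)$.

Lift $\T\xi$ to a combination $\tilde\xi$ of products $\rho_3(f)v$ with $v\in\mc V$. Since $\delta\xi=0$, the element $d\tilde\xi$ is a sum of terms $\rho_2(f)\,dv'$ and $\rho_2(r)v$, where $r$ is a relation in $\B_2(K)$. A term of the first kind lies in $\mc V$ modulo $d(\rho_2(f)v')\in d\ker\W$. The element $\rho_2(r)$ differs from an element of $\mc V$ by a cocycle in $\ker\W$. By \cite{B2} this cocycle is the differential of an element of degree $0$, which lies in $\ker\W$.

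Thus, after changing $\tilde\xi$ by an element of $\ker\W$, its differential comes from $\mc V$. It is a cocycle already in $\mc V$, because $(f)\cdot(1-f)\cdot(f)=0$ there. So it is a coboundary in $\mc V$, and one more correction makes $\tilde\xi$ closed.
\end{proof}

\section{The motive of an element of degree one}\label{s:mu}

\subsection{Tate local systems}
We use Nori motives over $\C$ \cite{HM}. They form a Tannakian category with an exact weight filtration and with a Hodge realisation for each automorphism of $\C$. Their relative version is a six-functor formalism of stable $\infty$-categories, with weights, Zariski descent and a conservative $t$-exact Betti realisation \cite{IM,Te,Tu}.

Let $B$ be smooth and connected. A motivic local system on $B$ is \emph{Tate} if its weight-graded pieces are sums of the objects $\Q(n)$. Let $\HH(B)$ be the graded Hopf algebra of matrix coefficients of Tate local systems, taken with respect to the fibre functor $\gr$. Consider the non-unital commutative algebra
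$$\A(B)=\bigoplus_{n>0}R\mathrm{Hom}_B(\Q,\Q(n)).$$
It has no cohomology in degrees $\le0$. So its bar construction $\BB\A(B)$ has no cohomology in negative degrees, and $H^0\BB\A(B)=\HH(B)$ \cite[Part IV]{KM}.

For a point we write $\HH$, and we denote by $\mc L$ the Lie coalgebra of its indecomposables. Let $\mathfrak U$ be the group of tensor automorphisms $u$ of $\gr\otimes\,\C$, on all Nori motives, such that $u-1$ lowers weights. Then $\HH$ embeds into the space of functions on $\mathfrak U$.

The primitive part of $\HH_n(B)$ is $\Ext^1_B(\Q,\Q(n))$. Modulo constants it embeds into $\mathrm{Hom}(\Q,H^1(B)(n))$. So it consists of constants for $n\ge2$, and is spanned by constants and units for $n=1$.

\begin{lemma}\label{l:points}
A non-zero $f\in\HH_n(B)$ has non-zero value at a very general point of $B$.
\end{lemma}
\begin{proof}
For primitive $f$ this follows from the description above. Otherwise the reduced coproduct of $f$ is a non-zero element of $V\otimes V$, where $V$ is a finite-dimensional space of elements of smaller weights. As $V$ is countable, by induction it injects into $\HH$ at a very general point.
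\end{proof}

\subsection{The construction}
We define a linear map $\mu$ from $\L(\C,w)_1$ to functions on $\mathfrak U$. It is a regularised version of the framed motive of a pair of simplices \cite{BGSV}. Put $p=w-1\ge1$, and let $F/\C$ have transcendence degree $p$.

A \emph{chart} is a smooth model $U$ of $F$ together with a lattice $M\to\mc O(U)^\times$ such that the map $U\to\mathrm{Hom}(M,\mathbb G_m)$ is proper. Any finite set of functions lies in a chart. Choose a smooth compactification $Y$ of $U$ with simple normal crossing boundary. By properness, each boundary component $D$ gives a non-zero linear form $v_D$ on $M$.

Let $S=\mathrm{Sym}(M^\vee_\Q(1))$, viewed as the ring of polynomial functions on $M$. The units in $M$ define a Kummer extension $0\to M_\Q^\vee(1)\to\mc K\to\Q\to0$ on $U$. Put $\Log=\varprojlim\mathrm{Sym}^n\mc K$. This is an invertible module over the completion of $S$, with monodromy $\exp(v_D)$ around $D$.

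Let $U_0$ be the complement in $Y$ of some boundary components, and let $\iota\colon U\to U_0$ be the inclusion. Put $N(U_0)=\gr H^p(U_0,\iota_!\Log)$; the inverse system stabilises in each weight. Define $N'(U_0)$ in the same way from $\Log^{-1}$. These modules have the following properties.
\begin{enumerate}
\item[(a)] Their part of weight $2p$ is $\gr_{2p}H^p(U_0)$. Indeed, both $U_0\setminus U$ and the kernel of $\Log\to\Q$ contribute only weights $\le2p-2$. So if $b=f_1\wdw f_p$ consists of units on $U_0$, the form $\bigwedge d\log f_i$ defines elements $\Omega(b)$ of $N(U_0)$ and $N'(U_0)$.
\item[(b)] The maps $N(Y)\to N(U_0)$ and $N'(Y)\to N'(U_0)$ become isomorphisms after inverting $v_D$ for the removed components $D$. Indeed, $\exp(v_D)-1$ kills the local contributions at the points of $D$.
\end{enumerate}
The cup product and the trace give pairings of $N(Y)$ with $N'(U)$ and of $N(U)$ with $N'(Y)$, with values in $S(-p)$. By (b) they extend to one pairing $\langle\,,\rangle$ of $N(U)$ with $N'(U)$, whose values are rational functions on $M$. The group $\mathfrak U$ acts $S$-linearly and commutes with all these maps. So (a) and (b) give:
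\begin{enumerate}
\item[(c)] If $b$ or $b'$ lies in $\L^pM_0$ for a sublattice $M_0$, then the denominators of $\langle u\Omega(b),\Omega(b')\rangle$ contain only forms $v_D$ that are non-zero on $M_0$.
\end{enumerate}

Write $\langle\,,\rangle_1$ for the homogeneous component of degree one, and $\nabla_f$ for the derivative in the direction $f\in M$. For $f_0,\dots,f_{2p}\in M$ and $u\in\mathfrak U$ put
\begin{equation}\label{eq:mu}
\mu(f_0\wdw f_{2p})(u)=\mathrm{Alt}\ \nabla_{f_0}\bigl\langle u\,\Omega(f_1\wdw f_p),\,\Omega(f_{p+1}\wdw f_{2p})\bigr\rangle_1,
\end{equation}
where the alternation is over all $2p+1$ functions.

\begin{proposition}\label{p:mu}
The rational function \eqref{eq:mu} is constant on $M$, and $\mu$ is well-defined on $\L(\C,w)_1$.
\end{proposition}
\begin{proof}
The expression depends linearly on $a\in\L^{2p+1}M$. Fix $D$ and put $M_0=\ker v_D$. We can write $a$ as a sum of products with at most one factor outside $M_0$. For such a product, (c) applies to every term of the alternation. So \eqref{eq:mu} has no pole along $v_D=0$. It is therefore a homogeneous polynomial of degree zero.

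Let $F'/F$ be finite, and let $(U',M')$ be a chart of $F'$ such that $U'$ maps to $U$ and $M\subset M'$. Choose $Y'$ mapping to $Y$, and let $U_0'\subset Y'$ be the preimage of $U$. The forms $v_D$ for the components of $Y'\setminus U_0'$ are non-zero on $M$.

Let $b,b'\in\L^pM$. By (a) and (b), a multiple of $u\Omega(b)$ by a product of these forms lifts from $N(U_0')$ to $N(Y')$. Restrict the variables from $M'$ to $M$. Then $\Log$ and $\Omega(b')$ extend to $U_0'$, and our lift maps to a lift in the compactly supported cohomology of $U_0'$. So the pairing for $(U',M')$ restricts on $M$ to the pairing computed on $U'_0$. Since $U_0'\to U$ is proper, the latter is $[F':F]$ times the pairing for $(U,M)$.

Thus $\mu$ is multiplied by $[F':F]$. Any two charts of $F$ are dominated by a third, so $\mu$ is also independent of the chart.
\end{proof}

If $\mu(x)\in\HH_w$ and $w\ge4$, we denote by
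$$\psi(x)\in\mc L_2\otimes\mc L_{w-2}$$
the indicated component of the cobracket of the image of $\mu(x)$ in $\mc L$.

\subsection{Hyperplane arrangements}
Up to a non-zero factor, Goncharov's Chow polylogarithm \cite{G3} is the convergent integral
$$\mc P[\C(Y),f_0\wdw f_{2p}]=\int_{Y(\C)}\sum_i(-1)^i\log|f_i|\bigwedge_{l\ne i}d\log|f_l|.$$
It is a linear function on $\L(\C,w)_1$.

In a mixed Hodge--Tate structure $V$ the Hodge filtration splits the weight filtration, so $V_\C\cong\gr V_\C$. Comparing the two complex conjugations gives a unipotent tensor automorphism $\mathrm{sv}$. Evaluation at $\mathrm{sv}$ is a homomorphism $\per\colon\HH\to\C$.

\begin{lemma}\label{l:arr}
Consider a family over $B$ of essential hyperplane arrangements in $\PP^p$ with constant intersection lattice. Let $x_t\in\L(\C,w)_1$, $t\in B$, be given by a wedge product of ratios of their equations. Then $\mu(x_t)$ is the value at $t$ of an element of $\HH_w(B)$. Moreover $\per\mu(x_t)=C_w\mc P(x_t)$, where $C_w\ne0$ depends only on $w$.
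\end{lemma}
\begin{proof}
The complement of the arrangement and the ratios of the equations form a chart. The wonderful compactification \cite{DP} exists over $B$. So the cohomology of the fibres with coefficients in $\mathrm{Sym}^n\mc K$, with or without compact supports, forms Tate local systems. Their graded pieces, the classes $\Omega(b)$ and the pairing are constant on $B$. Evaluating \eqref{eq:mu} at a fixed general rational point of $M$ exhibits it as a matrix coefficient.

Let $f_i$ be a basis of $M$ and $s_i$ the dual coordinates. The de Rham generator $\mathbf e$ of $\Log$ has connection form $\sum s_i\,d\log f_i$, and its complex conjugate is $\prod|f_i|^{-2s_i}\mathbf e$. Let $\omega,\omega'$ be the logarithmic forms attached to $b,b'$. The lifts of $\Omega(b),\Omega(b')$ to $F^p$ are $\omega\mathbf e$ and $\omega'\mathbf e^{-1}$. So, up to a constant depending on $p$, the pairing $\langle\mathrm{sv}\,\Omega(b),\Omega(b')\rangle$ is the expansion at $s=0$ of the meromorphically continued integral
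$$\int\prod|f_i|^{-2s_i}\,\ol\omega\wedge\omega'.$$
This is the usual formula for the single-valued twisted pairing, cf.\ \cite{BD}: replacing $\omega'\mathbf e^{-1}$ by a compactly supported representative changes the integrand by an exact form, whose continued integral is zero. After differentiation and alternation the integrand becomes a non-zero multiple of $\prod|f_i|^{-2s_i}$ times the integrand of $\mc P$. This integral converges near $s=0$, and we put $s=0$.
\end{proof}

\begin{proposition}\label{p:classical}
For $w\ge4$ the map $\psi$ is defined and vanishes on $\T(\B_w(\C))$.
\end{proposition}
\begin{proof}
In the coordinates $t_1\cdots t_i$ the element $\lambda_w(t)$ is given by a hyperplane arrangement, with constant intersection lattice on $B=\mathbb G_m\setminus\{1\}$. Let $f\in\HH_w(B)$ be the corresponding element. The distribution relation in $\B_w$ and Lemma \ref{l:points} give
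$$f(t^2)=2^{w-1}\bigl(f(t)+f(-t)\bigr)\quad\text{in }\HH_w(B\setminus\{-1\}).$$

View $f$ as a functional on the Lie algebra of $\HH(B)$. By the description of the primitives, this Lie algebra is topologically generated by the residues $e_0,e_1$, of weight one, and by the section $\mathfrak u_0$ given by the unit tangent vector at $0$. Take the elements with the same names over $B\setminus\{-1\}$. The maps $t^2$, $t$ and $-t$ are the identity on $\mathfrak u_0$. They send $(e_0,e_1)$ to $(2e_0,e_1)$, $(e_0,e_1)$ and $(e_0,0)$ respectively.

Suppose that $f$ is non-zero on a Lie word of weight $w$ with $l$ letters $e_0$. The relation gives $2^l=2^{w-1}$ if the word contains $e_1$, and $2^l=2^w$ otherwise. But a non-zero bracket of two words of weights $\ge2$ has $l\le w-2$. So $\psi(\lambda_w(t))=0$ for $t\in B$. Finally, $\lambda_w(1)$ is a rational multiple of $\lambda_w(-1)$.
\end{proof}

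\section{Gale duality}\label{s:Gale}
In this section the base field is $\ol\Q$ or $\C$. For a configuration $A=(v_0,\dots,v_n)$ of non-zero vectors in $V$ put
$$\sigma(A)=[\PP(V^\vee),\ (v_1/v_0)\wdw(v_n/v_0)],$$
where the variety stands for its function field. If $A$ contains a zero vector, put $\sigma(A)=0$. The symbol is alternating in the vectors. A \emph{coloop} is a vector outside the span of the others. By Proposition \ref{p:van}, $\sigma(A)=0$ if $A$ does not span $V$, or if $\dim V\ge2$ and $A$ has a coloop.

Let $\ts A=\sum(-1)^i(A\setminus v_i)$. Let $\ts'A$ be the same sum with the $i$-th term projected to $V/\langle v_i\rangle$. For a configuration of non-zero vectors, multilinearity gives $\sigma(\ts A)=0$.

A spanning configuration embeds $V^\vee$ into the coordinate space of dimension $n+1$. Its orthogonal complement defines the \emph{Gale dual} configuration $A^*$. Duality interchanges $\ts$ with $\ts'$, and coloops with zero vectors. Put $\sigma^*(A)=\sigma(A^*)$ if $A$ spans, and $\sigma^*(A)=0$ otherwise. For $2a$ vectors in dimension $a$, both $\sigma(A)$ and $\sigma^*(A)$ have weight $a$ and degree $1$.

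\subsection{The differential}
\begin{lemma}\label{l:dsigma}
Let $A$ consist of $2r$ or $2r-1$ non-zero vectors spanning a space of dimension $r\ge2$, with no coloop. Then
$$d\sigma(A)=-\sigma(\ts'A)+\sum_W\pm\,\sigma(A_W)\cdot\sigma(A/W).$$
Here $W$ runs over the proper non-zero subspaces spanned by vectors of $A$ and containing exactly $2\dim W$ of them. The configuration $A_W$ consists of these vectors, $A/W$ is the image of the others in $V/W$, and the sign is that of the shuffle. For $2r-1$ vectors the sum is zero.
\end{lemma}
\begin{proof}
The boundary components of the maximal wonderful compactification correspond to the proper non-zero subspaces $W$ spanned by vectors of $A$. Such a component is birational to $\PP(W^\vee)\times\PP((V/W)^\vee)$. If the vectors in $W$ are the first $l$, the residue is $(-1)^l\sigma(A_W)\cdot\sigma(A/W)$. By Proposition \ref{p:van}, a configuration of $l$ vectors in dimension $s$ has zero symbol unless $l\ge2s$ or $l=s=1$. The last case gives $-\sigma(\ts'A)$ for the first factor, and is excluded for the second.
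\end{proof}

Let $A$ consist of $2a+1$ non-zero vectors in dimension $a$. Then $\sigma^*(\ts A)=0$. Indeed, if $A$ spans and has no coloop, apply the lemma to $A^*$, whose symbol has degree $0$. In the other cases every term vanishes.

So both $\sigma$ and $\sigma^*$, evaluated on $(g_0e_1,\dots,g_{2a-1}e_1)$, are cocycles on $SL_a$. We denote the induced maps on $H_{2a-1}(SL_a)$ by the same letters.

We will also use Goncharov's flag construction \cite{G1}. Let $F_i=\langle e_1,\dots,e_i\rangle$. For a tuple $\mathbf g=(g_0,\dots,g_n)$ in $SL_a$ whose flags are in general position, put
$$z_r(\mathbf g)=\sum_{i_0+\dots+i_n=a-r}(g_0e_{i_0+1},\dots,g_ne_{i_n+1})\bmod\textstyle\sum_lg_lF_{i_l}.$$
In the $l$-th face, separate the terms with $i_l=0$ from those with $i_l>0$. This gives
\begin{equation}\label{eq:flags}
\ts z_r(\mathbf g)=z_r(\ts\mathbf g)+\ts'z_{r+1}(\mathbf g).
\end{equation}
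In particular, for a cycle $x$ of degree $2a-1$ we get $d\sigma(x)=-\sigma(\ts z_{a-1}(x))=0$.

\subsection{Duality for periods}
The next proof uses the Fourier transform, as in the duality theory of hypergeometric integrals.

\begin{lemma}\label{l:Fourier}
For $2a$ vectors in general position in $\C^a$ we have $\mc P\sigma^*(A)=(-1)^a\mc P\sigma(A)$.
\end{lemma}
\begin{proof}
Let $L\subset\C^{2a}$ be the subspace defined by $A$. For small real $\epsilon$ put
$$Z_L(\epsilon)=\int_{L/\C^\times}\bigwedge_i\Bigl(|z_i|^{2\epsilon}\frac{dz_i}{z_i}+|z_i|^{-2\epsilon}\frac{d\ol z_i}{\ol z_i}\Bigr).$$
Only the terms of type $(a,a)$ survive on $L$. Each of them is $\C^\times$-invariant and absolutely integrable on the quotient. Differentiating at $\epsilon=0$ replaces one factor $d\log|z_i|^2$ by a multiple of $\log|z_i|\,d\arg z_i$. Contracting with the rotation and radial vector fields, we see that $Z_L'(0)$ is $\mc P\sigma(A)$ times a non-zero constant depending only on $a$. So it suffices to prove that $Z_L=(-1)^aZ_{L^\perp}$.

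The terms correspond to partitions $I\sqcup J$ into two sets of size $a$. Let $p_I$ be the Pl\"ucker coordinates of $L$. Write each factor as a Mellin integral of Gaussians. Up to a factor depending only on $a$ and $\epsilon$, the term of $(I,J)$ is
$$\sgn(I,J)\,p_I\ol p_J\int_{\mathbb R_+^{2a}/\mathbb R_+}\prod_Ir_i^{1-\epsilon}\prod_Jr_i^{1+\epsilon}\Bigl(\int_L\prod_I\ol z_i\prod_Jz_i\ e^{-2\pi\sum r_i|z_i|^2}\Bigr)d^\times r.$$
For the kernel $\exp(4\pi\sqrt{-1}\,\mathrm{Re}\,z\xi)$ and the self-dual measure, the Fourier transform of $\ol ze^{-2\pi r|z|^2}$ is $\sqrt{-1}\,r^{-2}\xi e^{-2\pi|\xi|^2/r}$. The same holds with $z$ and $\ol\xi$ in place of $\ol z$ and $\xi$.

Apply the formula $\int_L\phi=\int_{L^\perp}\hat\phi$ and substitute $r_i\mapsto1/r_i$. For the dual volume form the Pl\"ucker coordinates of $L^\perp$ are $p^*_J=\sgn(I,J)p_I$. We obtain the term of $(J,I)$ for $L^\perp$, multiplied by $(\sqrt{-1})^{2a}=(-1)^a$.
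\end{proof}

\subsection{Duality on homology}
We need two known results.

By Borel and Yang \cite{BY}, $H_*(SL_r(\ol\Q))$ embeds into $H_*(SL(\ol\Q))$ as the exterior algebra on $K_3(\ol\Q)\oplus K_5(\ol\Q)\oplus\dots\oplus K_{2r-1}(\ol\Q)$.

By Goncharov \cite[Section 5]{G3}, the cocycle $\mc P\sigma$ on $SL_a(\C)$ represents a non-zero multiple of the Borel class. So by Borel's theorem the conjugates of $\mc P\sigma$ are jointly injective on $K_{2a-1}(\ol\Q)$.

\begin{proposition}\label{p:dual}
For $a\ge2$ and $x\in H_{2a-1}(SL_a(\ol\Q))$ we have $\sigma^*(x)=(-1)^a\sigma(x)$ in $\L(\ol\Q,a)_1$.
\end{proposition}
\begin{proof}
For $n\ge r\ge1$, let $C_n(r)$ be the space of alternating combinations of isomorphism classes of $(n+1)$-tuples in general position in $\ol\Q^r$. Put $C_n(r)=0$ otherwise. For $r\ge2$ we have
$$H_n(C_*(r),\ts)=H_n(GL_r,GL_{r-1}).$$
Indeed, the alternating tuples in general position form a resolution of $\Q$. Tuples of more than $r$ vectors have finite stabilisers. Tuples of $l\le r$ vectors form one orbit, whose stabiliser has the homology of $GL_{r-l}$ \cite{NS}. Permutations act trivially on this homology, so only $l=1$ contributes.

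By the theorem of Borel and Yang, $H_{2a-1}(C_*(r))$ vanishes for $r>a$ and equals $K_{2a-1}(\ol\Q)$ for $r=a$. By duality, the differential $\ts'$ is exact at $C_{2a-1}(r)$ for $r<a$.

Represent $x$ by a cycle in general position and put $z_r=z_r(x)$. Then $\ts z_r=\ts'z_{r+1}$ and $\ts'z_1=0$. Suppose that $\ts'z_r=0$ for some $r<a$. Write $z_r=\ts'\eta$ and replace $z_{r+1}$ by $z_{r+1}+\ts\eta$. Since $\ts$ and $\ts'$ anticommute, the new element is killed by $\ts'$. In the end we obtain $z\equiv z_a$ modulo the image of $\ts$, with $\ts z=\ts'z=0$.

Hence $z^*-(-1)^az$ is a $\ts$-cycle. By Lemma \ref{l:Fourier} all conjugates of $\mc P\sigma$ vanish on it. So it is a $\ts$-boundary, and $\sigma$ kills it.
\end{proof}

\section{The Totaro map is not surjective in degrees $1\le j\le m-3$}\label{s:exotic}

\begin{theorem}\label{th:exotic}
For every $w\ge4$ there is a subspace of $H^1\L(\Q,w)$ on which $\psi$ is defined and has infinite rank.
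\end{theorem}

Put $b=w-2$, $G=SL_w$ and $H=SL_2\times SL_b\subset G$. Let $V$ be the standard representation of $G$ and $V_1=\langle e_1,e_2\rangle$.

\subsection{The cocycles}
To a tuple $(h_1,\dots,h_i,g_1,\dots,g_l)\in H^i\times G^l$ attach the configuration of the images of $e_1$. Require these vectors to be in general position, subject to the first $i$ of them lying in $V_1$. For $i>0$ require also that the last $l$ are in general position in $V/V_1$. Let $X_{i,l}$ be the quotient of this open set by $H$ if $i>0$, and by $G$ if $i=0$.

Deleting entries makes $X_n=\bigsqcup_{i+l=n+1}X_{i,l}$ a semi-simplicial variety. Let $X'\subset X$ be the part with $l=0$. Any finite set of tuples can be extended by a general element of $H$ or of $G$. So the part with $i=0$ models $BG$, while $X'$ and the bi-semi-simplicial part with $i,l>0$ both model $BH$. Thus $X$ is a mapping cylinder, and $(X,X')$ computes $H_*(G,H)$.

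Both $\sigma$ and $\sigma^*$ are cocycles of degree $2w-1$ on $X$. They vanish on $X'$,. since there the vectors do not span $V$.

Let $x\in K_3(\ol\Q)\subset H_3(SL_2(\ol\Q))$ and $y\in K_{2b-1}(\ol\Q)\subset H_{2b-1}(SL_b(\ol\Q))$. Since $b\ge2$, the theorem of Borel and Yang gives $\zeta\in H_{2w-2}(SL_b(\ol\Q))$ with the same image in the homology of $G(\ol\Q)$ as $x\times y$. Choose a cycle $\beta$ of degree $2w-1$ on $(X(\ol\Q),X'(\ol\Q))$ whose boundary represents $x\times y-1\times\zeta$. Put
$$e(\beta)=\sigma(\beta)+(-1)^w\sigma^*(\beta)\in\L(\ol\Q,w)_1.$$

\begin{lemma}\label{l:closed}
We have $d\,e(\beta)=0$.
\end{lemma}
\begin{proof}
Let $A$ be a configuration of $2w$ vectors coming from $X_{i,l}$. A minimal dependent subset of $A$ either lies in $V_1$ or spans $V$. If $A$ spans and has no coloop, Lemma \ref{l:dsigma} for $A$ and $A^*$ therefore gives
\begin{align*}
d\sigma(A)&=-\sigma(\ts'A)+\sigma(A_{V_1})\cdot\sigma(A/V_1),\\
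d\sigma^*(A)&=-\sigma^*(\ts A)+\sigma^*(A/V_1)\cdot\sigma^*(A_{V_1}).
\end{align*}
Here the products are present only for $i=4$; all other products in that lemma have a factor with a coloop. In the remaining cases $A$ does not span, or has at least two coloops, and then both sides of both formulas are zero.

Now sum over $\beta$. We have $\sigma^*(\ts\beta)=0$, because $\ts\beta$ lies in $X'$. The formula \eqref{eq:flags} with $r=w-1$ makes sense on $X$ and gives $\sigma(\ts'\beta)=-\sigma(z_{w-1}(\ts\beta))$. This is zero, since $he_1,he_2\in V_1$ for $h\in H$.

The part of $\beta$ with $i,l>0$ is a cycle in the corresponding double complex, and up to sign it represents the class of $\ts\beta$ in $H_{2w-2}(H)$. The products above are the cup products of cocycles on the two factors of $H$. So they vanish on $1\times\zeta$, and
$$d\,e(\beta)=\pm\bigl(\sigma(x)\cdot\sigma(y)+(-1)^w\sigma^*(y)\cdot\sigma^*(x)\bigr).$$
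By Proposition \ref{p:dual} the second summand is $\sigma(y)\cdot\sigma(x)=-\sigma(x)\cdot\sigma(y)$.
\end{proof}

\subsection{The cobracket}
For a semi-simplicial variety we use total complexes. Cohomology classes of $\BB\A$ of degree $n$ can be evaluated on $n$-cycles of complex points, with values in $\HH$. This evaluation respects products and coproducts.

\begin{lemma}\label{l:bar}
The total complex of $\BB\A(X_{0,\bullet})$ is equivalent to
$$\BB\A(\mathrm{Spec}\,\C)\otimes\BB\Q[c_2,\dots,c_w],$$
where the Chern class $c_a$ has degree $2a$ and weight $a$. The same holds for both models of $BH$, with the Chern classes $c_2',c_2'',\dots,c_b''$ of its factors. These equivalences respect products, coproducts and restriction to $H$.
\end{lemma}
\begin{proof}
The algebra $\Q\oplus\A(BG)$ is freely generated by the Chern classes over $\Q\oplus\A(\mathrm{Spec}\,\C)$, and similarly for $H$. So we must show that $\BB$ commutes with totalisation. In each weight, $\BB\A$ has a finite filtration whose quotients are shifts of $\A^{\otimes k}$.

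The functor $(B_1,\dots,B_k)\mapsto\bigotimes\A(B_s)$ is a bounded below Zariski sheaf in each variable. For local $\C$-algebras $R_1,\dots,R_k$, the tuples in $\prod G(R_s)$ which are in general position form a contractible semi-simplicial set, since each finite subcomplex lies in a cone. So in computing the totalisation of $\A^{\otimes k}$ we may drop the condition of general position. For the nerve of $G$ the claim is the Eilenberg--Zilber theorem. The argument for $H$ is the same.
\end{proof}

The cohomology of $\BB\Q[c_2,c_3,\dots]$ is the exterior algebra on primitive classes $[c_a]$ of degree $2a-1$ and weight $a$. Evaluating them we get maps
$$c_a\colon K_{2a-1}(\ol\Q)\to\HH_a$$
with primitive values. By linearity, the multiples of $H^{>0}\BB\A(\mathrm{Spec}\,\C)$ evaluate to zero, since $\BB\A(\mathrm{Spec}\,\C)$ has no cohomology in negative degrees. We disregard them below.

By Lemmas \ref{l:points} and \ref{l:arr}, $\mu\sigma$ and $\mu\sigma^*$ are cocycles on $(X,X')$ with values in $\HH(-)=H^0\BB\A(-)$. So they define classes of degree $2w-1$ and weight $w$ in the cohomology of $\BB\A$.

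The same applies to $\mu\sigma$ on $SL_a$, where the only class of degree $2a-1$ and weight $a$ is $[c_a]$. So $\mu\sigma$ is a multiple of $c_a$ on $K_{2a-1}(\ol\Q)$. Taking periods in all conjugate Hodge realisations, we see that $c_a$ is injective. We use it to regard $K_{2a-1}(\ol\Q)$ as a subspace of $\mc L_a$.

\begin{lemma}\label{l:cobracket}
There is a rational number $C\ne0$, depending only on $w$, such that $\psi(e(\beta))=C\,x\otimes y$ for $w>4$, and $\psi(e(\beta))=C\,(x\otimes y-y\otimes x)$ for $w=4$.
\end{lemma}
\begin{proof}
Let $f$ be the class of $\mu\sigma+(-1)^w\mu\sigma^*$. By Lemma \ref{l:bar} and the long exact sequence of the pair, the relative cohomology of degree $2w-1$ and weight $w$ is spanned by a lift $\tilde c_w$ of $[c_w]$ and by the images of products of two primitive classes on $BH$. The latter take decomposable values in $\HH$, so they do not affect $\psi$.

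Let $C'$ be the coefficient of $\tilde c_w$ in $f$. On $K_{2w-1}(\ol\Q)$ we have $f=C'c_w$. By Lemmas \ref{l:arr} and \ref{l:Fourier} we also have $\per f=2C_w\mc P\sigma\ne0$ there. Hence $C'\ne0$.

By the Whitney formula, $c_w$ restricts to $c_2'c_b''$. In the bar complex, $[c_2'c_b'']$ is the differential of $\pm[c_2'\,|\,c_b'']$. So we can take $\tilde c_w=([c_w],\pm[c_2'\,|\,c_b''])$. Its reduced coproduct is $(0,\pm[c_2']\otimes[c_b''])$. The value of this class on $\beta$ is, up to sign,
$$\bigl([c_2']\otimes[c_b'']\bigr)(x\times y-1\times\zeta)=\pm\,c_2(x)\otimes c_b(y).$$
The cobracket is the antisymmetrisation of the reduced coproduct, and the lemma follows.
\end{proof}

\subsection{The end of the proof}
\begin{proof}[The proof of Theorem \ref{th:exotic}]
Let $\sum x_i\otimes y_i$ be a Galois-invariant element of $K_3(\ol\Q)\otimes K_{2b-1}(\ol\Q)$, antisymmetric if $b=2$. Choose the corresponding cycles $\beta_i$ and average $\sum e(\beta_i)$ over its conjugates. By Lemma \ref{l:closed} we get a cocycle in $\L(\Q,w)_1$, that is, an element of $H^1\L(\Q,w)$. By Lemma \ref{l:cobracket}, $\psi$ sends it to a non-zero multiple of $\sum x_i\otimes y_i$.

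It remains to find infinitely many independent invariant tensors. Let $F/\Q$ be Galois with group $S_n$, such that complex conjugation $c$ is a transposition. By Borel's theorem, $K_3(F)$ and $K_{2b-1}(F)$ are induced from characters of $\langle c\rangle$. So each double coset $\langle c\rangle g\langle c\rangle$ with four elements gives an invariant tensor, and these tensors are independent. For $b=2$, interchanging the factors corresponds to $g\mapsto g^{-1}$. The number of such double cosets that differ from their inverses tends to infinity with $n$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th:main}(2)]
Put $w=m-j+1\ge4$. Over $K_0$ the image of $H^1(\T)$ in weight $w$ is killed by $\psi$, by Proposition \ref{p:classical}. The image of $H^1(\W)$ has finite dimension, by Borel's theorem. So by Theorem \ref{th:exotic} both cokernels have infinite dimension.

The localisation sequence of \cite{B1} gives an iterated residue
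$$H^j\L(K,m)\to H^1\L(K_0,w)$$
at $t_1=\dots=t_{j-1}=0$. It sends $e\wedge t_1\wdw t_{j-1}$ to $\pm e$, so it is surjective. It preserves the image of $\T$ by the computation in Proposition \ref{p:Stokes}. It preserves the image of $\W$ because $\W$ is a morphism of complexes on the affine line, compatible with localisation. So it induces surjections on both cokernels.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:main}]
For $m\ge4$ take $j=1$ in Theorem \ref{th:main}(2). All three complexes are acyclic in degrees $\le0$ over a number field. So by \cite{B1,B2} only $H^1$ in weight $3$ is left.

Both maps are surjective there by Theorem \ref{th:main}(1). Their sources have dimension at most $\dim K_5(K)$. For $\T$ this follows from \cite[Theorems B and C.c]{KRS}, since Goncharov's group $B_3(K)$ used there surjects onto $\B_3(K)$. On the other hand, $\sigma$ is a Galois-equivariant embedding of $K_5(\ol\Q)$ into $H^1\L(\ol\Q,3)$. Taking invariants, we get $\dim H^1\L(K,3)\ge\dim K_5(K)$.
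\end{proof}

\end{document}
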